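\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Cons}[Def]{Construction}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\def\IR{\mathbb R}\def\IZ{\mathbb Z}\def\IE{\mathbb E}
\def\Ga{\Gamma}\def\Z{\mathcal Z}\def\E{\mathcal E}\def\T{\mathsf T}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Hilbert-Hadamard spaces, extensions and expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novikov-type conjectures hold rationally for spaces that coarsely embed into admissible Hilbert-Hadamard spaces. We study which spaces have such an embedding. The paper has two parts.

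In the first part we prove that every space which can be cut down to bounded pieces by repeatedly fibering over Hilbert-embeddable spaces of bounded geometry coarsely embeds into an admissible Hilbert-Hadamard space. The embedding is equivariant if the fiberings are. In particular, every iterated extension of Hilbert-embeddable groups embeds into such a space, and every iterated extension of a-T-menable groups acts properly on one. Both statements are false for Hilbert space.

In the second part we construct a sequence of graphs of degree at most five which contains no weakly embedded expander and does not coarsely embed into any Hilbert-Hadamard space. Thus expanders are not the only obstruction.
\end{abstract}

\tableofcontents

\section{Introduction}

Many of the known cases of the Novikov conjecture and its relatives come from coarse embeddings. Yu \cite{Yu00} proved the coarse Baum-Connes conjecture for spaces of bounded geometry that coarsely embed into Hilbert space, and Skandalis, Tu and Yu \cite{STY02} proved the strong Novikov conjecture for groups with this property. Some geometric hypothesis is needed: the coarse Novikov conjecture and the reduced strong Novikov conjecture both have counterexamples \cite{OA1,OA2}.

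In order to reach groups of diffeomorphisms, Gong, Wu and Yu \cite{GWY21} introduced a nonlinear class of targets, the \emph{admissible Hilbert-Hadamard spaces}; see also \cite{GWXY}. These are CAT(0) spaces with Hilbertian tangent cones that are densely exhausted by Hadamard manifolds. Guo, Wang, Wu and Yu \cite[Theorem 1.1]{GWWY} then proved the following. Let a countable group $\Ga$ act properly and isometrically on a discrete space $X$ of bounded geometry, with stabilizers of bounded order. If $X$ has a $\Ga$-equivariant coarse embedding into an admissible Hilbert-Hadamard space, then the \emph{rational analytic equivariant coarse Novikov conjecture} holds for $X$. For trivial $\Ga$, this says that the coarse assembly map $KX_*(X)\to K_*(C^*(X))$ is rationally injective.

This raises two questions about the hypothesis.
\begin{itemize}
\item How much more general is it than coarse embeddability into Hilbert space? We know of no example in the literature of a space of bounded geometry that satisfies the new hypothesis but not the old one.
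\item What can obstruct it? A space that weakly contains an expander does not embed into a Hilbert-Hadamard space \cite{Wa00,Gr03,IN05}. We know of no other obstruction in the literature for spaces of bounded geometry.
\end{itemize}
The natural test cases are extensions. Arzhantseva and Tessera \cite{AT15,AT19} showed that an extension of Hilbert-embeddable spaces or groups need not be Hilbert-embeddable, although it contains no expander.

In Definition \ref{decomposable} we introduce \emph{Hilbert decomposable} spaces. Roughly, these are the spaces that can be reduced to uniformly bounded pieces by repeatedly taking preimages of balls under slowly varying maps to Hilbert spheres. The number of steps may depend on the scale. Our first main result is the following.

\begin{Thm}\label{main embedding}
Let a countable group $\Ga$ act isometrically on a countable metric space $X$. If $X$ is Hilbert decomposable as a $\Ga$-space, then $X$ admits a $\Ga$-equivariant coarse embedding into an admissible Hilbert-Hadamard space.
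\end{Thm}

\begin{Cor}\label{groups}
Let $G$ be a countable group with a subnormal series $G=G_0\rhd G_1\rhd\dots\rhd G_m=\{1\}$.
\begin{itemize}
\item[(1)] If every $G_j/G_{j+1}$ coarsely embeds into Hilbert space, then $G$ coarsely embeds into an admissible Hilbert-Hadamard space.
\item[(2)] If every $G_j/G_{j+1}$ is a-T-menable, then $G$ acts isometrically and metrically properly on an admissible Hilbert-Hadamard space.
\end{itemize}
\end{Cor}

For example, \cite{AT19} constructs an extension of two a-T-menable groups that does not coarsely embed into Hilbert space. By (2), it acts properly on an admissible Hilbert-Hadamard space. Theorem \ref{main embedding} also applies to the relative expanders of \cite{AT15}, which therefore embed with uniform control into Hadamard manifolds whose dimension depends on the graph. The corresponding question for a single manifold is raised in \cite{EMN19}. Combining Theorem \ref{main embedding} with the theorem of \cite{GWWY} quoted above gives the next statement.

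\begin{Cor}\label{novikov}
Let $\Ga$ act properly and isometrically, with stabilizers of bounded order, on a discrete space $X$ of bounded geometry. If $X$ is Hilbert decomposable as a $\Ga$-space, then the rational analytic equivariant coarse Novikov conjecture holds for $X$. In particular, the coarse assembly map is rationally injective for every group as in Corollary \ref{groups}(1).
\end{Cor}

For extensions with two factors, results of Novikov type were obtained by direct $K$-theoretic arguments in \cite{De22,WZ}.

These results might suggest that every space of bounded geometry without expanders embeds into a Hilbert-Hadamard space. Our second main result shows that this is false.

\begin{Thm}\label{main obstruction}
There is a sequence $(Z_n)$ of finite connected graphs of degree at most $5$ whose coarse disjoint union contains no weakly embedded expander and admits no coarse embedding into any Hilbert-Hadamard space, admissible or not.
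\end{Thm}

So among spaces of bounded geometry both of the following inclusions are strict:
\[
\{\text{embeds into Hilbert space}\}\subsetneq\{\text{embeds into a Hilbert-Hadamard space}\}\subsetneq\{\text{no expanders}\}.
\]
We do not settle the question that motivates \cite{GWWY}, namely whether every countable group of diffeomorphisms of a closed manifold embeds into an admissible Hilbert-Hadamard space. The space in Theorem \ref{main obstruction} is not a group, and we do not know whether there is a group with the same properties. All $K$-theoretic input to Corollary \ref{novikov} comes from \cite{GWWY}.

We now describe the proofs. In an extension each fiber has good maps to Hilbert space, but these need not fit together over the base. For Theorem \ref{main embedding} we give each piece of the decomposition its own Euclidean direction, in an iterated warped product in the sense of Bishop and O'Neill \cite{BO69}. The warping function must be large at the center of the piece and small at its frontier, and it must also be convex. This is possible along a horosphere, at the price of very fast decay in the transverse direction. We compensate for that decay by choosing the next map to vary very slowly. The main point is Lemma \ref{cap}, which produces each warping function from the previous one, with constants that allow any number of steps. The inductive form of Definition \ref{decomposable} is modelled on the decomposition complexity of Guentner, Tessera and Yu \cite{GTY12}.

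For Theorem \ref{main obstruction} we iterate one operation on graphs. We take a large tensor power, reduce its degree by a replacement product \cite{RVW02} with a fixed expander, and subdivide the tensor edges. Subdivision prevents large expanders from appearing. On the other hand, after a bounded amount of barycentric smoothing, a map to a Hilbert-Hadamard space has small energy in a typical factor. This last step uses nonlinear martingales as in \cite{MN15,EMN19}.

Section \ref{sec:HH} collects facts about Hilbert-Hadamard spaces. Part I consists of Sections \ref{sec:dec}--\ref{sec:proof1}, which treat decompositions, warped products and the proof of Theorem \ref{main embedding}. Part II consists of Sections \ref{sec:graphs} and \ref{sec:proof2}, where we construct the graphs and prove Theorem \ref{main obstruction}. The two parts are independent.

\section{Hilbert-Hadamard spaces}\label{sec:HH}

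In this section we recall the definitions and prove three elementary lemmas. We refer to \cite{BH99} for CAT(0) geometry. All Hilbert spaces are real, and $\IR$ counts as a Hadamard manifold.

\begin{Def}[\cite{GWY21}]
A \emph{Hilbert-Hadamard space} is a complete CAT(0) space whose tangent cones all embed isometrically into Hilbert spaces. It is \emph{admissible} if it has an increasing sequence of closed convex subsets with dense union, each isometric to a finite-dimensional Hadamard manifold.
\end{Def}

By Schoenberg's theorem, a metric space embeds isometrically into a Hilbert space if and only if
\begin{equation}\label{schoenberg}
\sum_{i,j}a_ia_j\,d(p_i,p_j)^2\le0\qquad\text{whenever }\sum_ia_i=0 .
\end{equation}
Let $\gamma,\gamma'$ be constant-speed geodesics issuing from a point $z$ of a CAT(0) space. As $s\downarrow0$, the ratio $d(\gamma(s),\gamma'(s))/s$ decreases to the distance between their initial vectors in the tangent cone at $z$. Such vectors are dense in the cone.

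\begin{Lem}\label{completion}
Let $M_1\subseteq M_2\subseteq\cdots$ be finite-dimensional Hadamard manifolds, each convex in the next. Suppose that for every $\kappa>1$ there is $r>0$ such that every ball of radius $r$ in every $M_n$ embeds into a Euclidean space with distortion at most $\kappa$. Then the completion $M$ of $\bigcup_nM_n$ is an admissible Hilbert-Hadamard space.
\end{Lem}

\begin{proof}
The union is CAT(0), hence so is $M$. Let $\gamma_1,\dots,\gamma_l$ be geodesics issuing from a point of $M$, and let $\sum a_i=0$. The points $\gamma_i(s)$ can be approximated arbitrarily well by points of a single $M_n$. So the hypothesis gives $\sum a_ia_j\,d(\gamma_i(s),\gamma_j(s))^2\le o(s^2)$. Dividing by $s^2$ gives \eqref{schoenberg} in the tangent cone.
\end{proof}

\begin{Lem}\label{product}
Let $(M_n,o_n)$ be pointed admissible Hilbert-Hadamard spaces. Then $\{(y_n):\sum_n d(y_n,o_n)^2<\infty\}$, with the $\ell^2$-metric, is an admissible Hilbert-Hadamard space.
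\end{Lem}

\begin{proof}
The product is complete and CAT(0), and its geodesics are products of geodesics. By monotone convergence, the squared distance between two initial vectors is the sum of the squared distances in the factors. So \eqref{schoenberg} holds in the tangent cones. Let $(M_{n,i})_i$ exhaust $M_n$. Moving the $o_n$ by square-summable amounts does not change the product, so after reindexing we may assume $o_n\in M_{n,1}$. The manifolds $M_{1,i}\times\dots\times M_{i,i}\times\{(o_n)_{n>i}\}$ then exhaust the product.
\end{proof}

A random point $U$ with finitely many values in a complete CAT(0) space has a \emph{barycenter} $m$, the minimizer of $z\mapsto\IE\,d(U,z)^2$. It satisfies the variance inequality \cite[Proposition 4.4]{St03}
\begin{equation}\label{variance}
\IE\,d(U,z)^2\ \ge\ \IE\,d(U,m)^2+d(m,z)^2\qquad\text{for all }z .
\end{equation}
The next lemma is well known \cite{Wa00,IN05}.

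\begin{Lem}\label{poincare}
Let $H$ be a finite regular multigraph whose normalized adjacency matrix has second eigenvalue at most $1-\lambda$, where $\lambda>0$. Let $f$ map the vertices of $H$ to a Hilbert-Hadamard space, and let $m$ be the barycenter of $f$. If $(v,w)$ is a uniformly random oriented edge, then
\[
\IE\,d(f(v),m)^2\le\frac1{2\lambda}\,\IE\,d(f(v),f(w))^2 .
\]
\end{Lem}

\begin{proof}
Embed the tangent cone at $m$ into a Hilbert space with its tip at $0$, and put $u=\log_m\circ f$. By the first variation formula and the minimality of $m$, we have $\langle u(v'),\IE u\rangle\le0$ for every vertex $v'$. Averaging over $v'$ gives $\IE u=0$. Hence $2\lambda\,\IE\|u(v)\|^2\le\IE\|u(v)-u(w)\|^2$. Finally, $\|u(v)\|=d(f(v),m)$ and $\log_m$ is $1$-Lipschitz.
\end{proof}

\section{Hilbert decompositions}\label{sec:dec}

In this section we define Hilbert decomposability and verify it for extensions. Let $\Ga$ act isometrically on a countable metric space $X$. A \emph{family} is a collection $\Z=(Z_i)_{i\in I}$ of subsets of $X$, indexed by a countable $\Ga$-set, such that $\gamma Z_i=Z_{\gamma i}$. It is \emph{bounded} if its members have uniformly bounded diameter.

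\begin{Def}\label{reduction}
Let $R,\varepsilon>0$. An \emph{$(R,\varepsilon)$-reduction} of $\Z$ consists of Hilbert spaces $H_i$, an action of $\Ga$ on $\bigsqcup_iH_i$ by linear isometries $\gamma:H_i\to H_{\gamma i}$, and maps $\xi_i$ from $Z_i$ to the unit sphere of $H_i$, such that:
\begin{itemize}
\item[(1)] $\xi_{\gamma i}(\gamma x)=\gamma\xi_i(x)$;
\item[(2)] $\|\xi_i(x)-\xi_i(y)\|\le\varepsilon$ whenever $x,y\in Z_i$ and $d(x,y)\le R$;
\item[(3)] there is $N$ such that, for all $i$ and all $x\in Z_i$, at most $N$ points $c\in\xi_i(Z_i)$ satisfy $\|\xi_i(x)-c\|<1$.
\end{itemize}
Its \emph{derived family} is indexed by the pairs $(i,c)$ with $c\in\xi_i(Z_i)$, and has members
\[
Z_{(i,c)}=\{x\in Z_i:\|\xi_i(x)-c\|<1\}.
\]
\end{Def}

\begin{Def}\label{decomposable}
Bounded families have rank $0$. For an ordinal $\alpha>0$, a family has rank at most $\alpha$ if it is bounded, or if for all $R,\varepsilon>0$ it has an $(R,\varepsilon)$-reduction whose derived family has rank less than $\alpha$. A family that has a rank is called \emph{decomposable}. The $\Ga$-space $X$ is \emph{Hilbert decomposable} if the one-member family $\{X\}$ is decomposable.
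\end{Def}

We say that $(Z'_j)_{j\in J}$ is \emph{subordinate} to $(Z_i)_{i\in I}$ if there is a $\Ga$-map $\iota:J\to I$ with $Z'_j\subseteq Z_{\iota(j)}$. A reduction of the second family restricts to one of the first, and the derived families are again subordinate. By induction on the rank, a family subordinate to a decomposable one is decomposable.

Reductions come from the following standard construction. Let $\phi$ be a coarse embedding of a metric space $Q$ into Hilbert space. For $s>0$ and $0<\delta<1$, the kernel
\[
(1-\delta)\exp\big(-s\|\phi(q)-\phi(q')\|^2\big)+\delta\,\mathbf 1_{q=q'}
\]
is positive definite, so it equals $\langle\zeta(q),\zeta(q')\rangle$ for an injective map $\zeta$ to a unit sphere. Given $R$ and $\varepsilon$, we can choose $s$ and $\delta$ small, and then $S$ large, so that
\begin{equation}\label{gauss}
\|\zeta(q)-\zeta(q')\|\le\varepsilon\ \text{ if }d(q,q')\le R,\qquad\|\zeta(q)-\zeta(q')\|\ge1\ \text{ if }d(q,q')>S .
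\end{equation}
The number $S$ depends only on $R$, $\varepsilon$ and the control functions of $\phi$. If $Q$ is a group and $\phi$ is an orbit map of a proper affine isometric action, then $\zeta$ is equivariant for an orthogonal representation.

\begin{Pro}\label{fibering}
Let $\Ga$ be trivial.
\begin{itemize}
\item[(1)] If $X$ has bounded geometry, then a family whose members coarsely embed into Hilbert space with common control functions is decomposable.
\item[(2)] Let $p:X\to Q$ be bornologous, where $Q$ has bounded geometry and coarsely embeds into Hilbert space. If $(p^{-1}(B(q,r)))_{q\in Q}$ is decomposable for every $r$, then $X$ is Hilbert decomposable.
\end{itemize}
\end{Pro}

\begin{proof}
For (1), use the maps \eqref{gauss} on each member; the derived family is bounded. For (2), use $\zeta\circ p$; the derived family is subordinate to $(p^{-1}(B(q,S)))_q$. In both cases condition (3) of Definition \ref{reduction} follows from bounded geometry.
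\end{proof}

In particular, let $1\to N_n\to G_n\to Q_n\to1$ be extensions of finite groups with generating sets of bounded size. If the $N_n$ (with the induced metrics) and the $Q_n$ embed into Hilbert space with common control functions, then the coarse disjoint union of the $G_n$ is Hilbert decomposable. This covers the examples of \cite{AT15}.

\begin{Pro}\label{series}
Give $G$ a proper left-invariant metric. In case (1) of Corollary \ref{groups}, $G$ is Hilbert decomposable for $\Ga=\{1\}$. In case (2), it is Hilbert decomposable for $\Ga=G$.
\end{Pro}

\begin{proof}
We show by descending induction on $j$ that, for every finite $F\subseteq G$, the family
\[
\Z(j,F)=(gG_jF)_{gG_j\in G/G_j}
\]
is decomposable. For $j=m$ it is bounded, and $\Z(0,\{1\})=\{G\}$.

Let $j<m$ and $Q=G_j/G_{j+1}$, and fix $R,\varepsilon$. We may assume that the cosets $G_jf$, $f\in F$, are distinct. Define $\pi:G_jF\to Q$ by $\pi(hf)=hG_{j+1}$. If $d(hf,h'f')\le R$, then $h^{-1}h'$ lies in the finite set $F\,B(1,R)\,F^{-1}$. So \eqref{gauss} gives an injective map $\zeta$ from $Q$ to the unit sphere of a Hilbert space $H$, and a finite set $E\subseteq G_j$, with the following two properties. The map $\zeta\circ\pi$ varies by at most $\varepsilon$ on pairs at distance at most $R$. Moreover, $\|\zeta(q)-\zeta(q')\|<1$ only if $q^{-1}q'$ lies in the image of $E$.

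Choose coset representatives $g$ for $G/G_j$. Let $H_{gG_j}$ be a copy of $H$, and put $\xi_{gG_j}(gx)=\zeta(\pi(x))$. In case (2), take $\zeta$ equivariant. If $\gamma g=g'h$ with $g'$ a representative and $h\in G_j$, let $\gamma:H_{gG_j}\to H_{g'G_j}$ be the action of $h$ on $H$. This is an $(R,\varepsilon)$-reduction.

The member of the derived family indexed by $(gG_j,\zeta(hG_{j+1}))$ is contained in
\[
ghEG_{j+1}F=ghG_{j+1}EF .
\]
Since $\zeta$ is injective, sending this index to $ghG_{j+1}$ is a well-defined $\Ga$-map. So the derived family is subordinate to $\Z(j+1,EF)$.
\end{proof}

\section{Convex functions on warped products}\label{sec:warp}

In this section we prove the differential-geometric lemmas needed for Theorem \ref{main embedding}. Let $B$ be a Riemannian manifold, $L:B\to\IR$ a smooth function, and $V$ a finite-dimensional Euclidean space. We write $B\times_LV$ for $B\times V$ with the metric $g_B+e^{2L}\|dx\|^2$.

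Let $(z(s),x(s))$ be a geodesic in $B\times_LV$, and put $p=e^L\dot x$. The geodesic equations are
\begin{equation}\label{geodesic}
\nabla_{\dot z}\dot z=\|p\|^2\,\nabla L,\qquad\dot p=-\dot L\,p .
\end{equation}
Hence a smooth function $u$ on $B$ satisfies, along the geodesic,
\begin{equation}\label{second}
\ddot u=\Hess u(\dot z,\dot z)+\|p\|^2\langle\nabla u,\nabla L\rangle .
\end{equation}

\begin{Lem}\label{warp}
\begin{itemize}
\item[(1)] If $B$ is a Hadamard manifold and $e^L$ is convex, then $B\times_LV$ is a Hadamard manifold, and $B\times\{0\}$ is convex in it.
\item[(2)] If $u$ is convex on $B$ and $\langle\nabla u,\nabla L\rangle\ge0$, then $u$ is convex on $B\times_LV$.
\end{itemize}
\end{Lem}

\begin{proof}
Completeness and nonpositive curvature in (1) are due to Bishop and O'Neill \cite[Section 7]{BO69}. The set $B\times\{0\}$ is totally geodesic by \eqref{geodesic}. Part (2) follows from \eqref{second}.
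\end{proof}

\begin{Lem}\label{cap}
Let $0<\eta<1$ and $\theta=(1-\eta)/2$. Suppose that $e^L$ is convex on $B$ and that $\|\nabla L\|^2\ge4\eta^{-3}$ everywhere. For $c\in V$, define a function on $B\times_LV$ by
\[
K=L-\theta\log\big(1+e^{2L}\|x-c\|^2\big).
\]
Then $e^{\kappa K}$ is convex for every $\kappa\ge8\eta^{-2}$.
\end{Lem}

\begin{proof}
Along a geodesic, put $y=e^L(x-c)$ and $u=\|y\|^2$. By \eqref{geodesic},
\[
\dot y=\dot Ly+p,\qquad\ddot y=(\ddot L+\dot L^2)\,y .
\]
Convexity of $e^L$ means that $\Hess L+dL^2\ge0$. So \eqref{second} gives
\[
\ddot L\ge-\dot L^2+4\eta^{-3}\|p\|^2 .
\]
Put $\alpha=1-2\theta u/(1+u)$, so that $\eta\le\alpha\le1$. Differentiating $K=L-\theta\log(1+u)$ gives
\begin{align*}
\dot K&=\alpha\dot L-\frac{2\theta\langle y,p\rangle}{1+u},\\
\ddot K&=\alpha\ddot L-\frac{2\theta u\dot L^2}{1+u}-\frac{2\theta\|\dot y\|^2}{1+u}+\frac{4\theta\langle y,\dot y\rangle^2}{(1+u)^2}.
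\end{align*}
Since $2\theta\le1$ and $\|\dot y\|^2\le2u\dot L^2+2\|p\|^2$, we obtain
\[
\ddot K\ \ge\ \alpha\ddot L-3\dot L^2-2\|p\|^2\ \ge\ -4\dot L^2+(4\eta^{-2}-2)\|p\|^2 .
\]
The formula for $\dot K$ gives $\eta|\dot L|\le|\dot K|+\|p\|/2$, and hence $4\dot L^2\le8\eta^{-2}\dot K^2+2\eta^{-2}\|p\|^2$. Therefore
\[
\ddot K\ge-8\eta^{-2}\dot K^2+(2\eta^{-2}-2)\|p\|^2\ge-\kappa\dot K^2 ,
\]
which says that $e^{\kappa K}$ is convex.
\end{proof}

\section{The embedding and proof of Theorem \ref{main embedding}}\label{sec:proof1}

In this section we first treat one scale at a time and then combine the scales. Let $X$ be a Hilbert decomposable $\Ga$-space.

\begin{Pro}\label{one scale}
For all $R,\varepsilon>0$ there are an admissible Hilbert-Hadamard space $M$ with an isometric $\Ga$-action, an equivariant map $f:X\to M$ with bounded image, and $S>0$, such that
\[
d(f(x),f(y))\le\varepsilon\ \text{ if }d(x,y)\le R,\qquad d(f(x),f(y))\ge\tfrac12\ \text{ if }d(x,y)>S .
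\]
\end{Pro}

We may assume that $X$ is unbounded. Fix $R$ and $\varepsilon$, and put
\[
\eta_j=2^{-j-4},\qquad\theta_j=(1-\eta_j)/2,\qquad P_j=\eta_0\eta_1\cdots\eta_{j-1}\quad(P_0=1).
\]

\begin{Cons}
We define decomposable families $\Z_j=(Z_\nu)_{\nu\in I_j}$, starting from $\Z_0=\{X\}$. For each $j$ there will be a number $N_j$ such that every point lies in at most $N_j$ members of $\Z_j$.

If $\Z_j$ is bounded, we stop and set $m=j$. Otherwise, choose $\Lambda_j$ so large that
\begin{equation}\label{Lambda}
\Lambda_0\ge2^9,\qquad\Lambda_j\ge8\eta_{j-1}^{-2}\Lambda_{j-1}\ \ (j\ge1),\qquad2N_j\exp(-2^{-j}\Lambda_j)\le2^{-j-2}\varepsilon^2 .
\end{equation}
Next choose $\varepsilon_j\in(0,\frac12]$ so small that
\begin{equation}\label{eps}
N_j\,e^{4\Lambda_j}\varepsilon_j^2\le2^{-j-2}\varepsilon^2 .
\end{equation}
Finally, choose an $(R,\varepsilon_j)$-reduction $(H_\nu,\xi_\nu)_{\nu\in I_j}$ of $\Z_j$ whose derived family $\Z_{j+1}$ has smaller rank. Condition (3) of Definition \ref{reduction} provides $N_{j+1}$. Since the ranks decrease, the process stops.
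\end{Cons}

By induction, \eqref{Lambda} implies
\begin{equation}\label{LambdaP}
\Lambda_j\ge1/P_{j+2}.
\end{equation}

The set $I_0\sqcup\dots\sqcup I_m$ is a rooted tree on which $\Ga$ acts. The children of $\nu$ are the indices $(\nu,c)$, and we denote the root by $o$. We call the elements of $I_0\sqcup\dots\sqcup I_{m-1}$ \emph{nodes}. For each node $\nu$, replace $H_\nu$ by the linear span of $\xi_\nu(Z_\nu)$, which has countable dimension. Extend $\xi_\nu$ by zero outside $Z_\nu$.

Let $M_\infty$ be the set of points $(t,(x_\nu))$, where $t\in\IR$ and $x_\nu\in H_\nu$ is zero for all but finitely many nodes $\nu$. Define functions $h_\nu$ and $W_\nu$ on $M_\infty$ recursively by $h_o=t+2$ and, for $\nu\in I_j$,
\begin{equation}\label{weights}
W_\nu=e^{\Lambda_jh_\nu},\qquad h_{(\nu,c)}=h_\nu-\frac{\theta_j}{\Lambda_j}\log\big(1+W_\nu^2\|x_\nu-c\|^2\big)-2^{-j-1}.
\end{equation}
Thus $h_\nu$ depends only on $t$ and on the coordinates of the proper ancestors of $\nu$. We will use the metric
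\begin{equation}\label{metric}
dt^2+\sum_\nu W_\nu^2\,\|dx_\nu\|^2 ,
\end{equation}
which is invariant under the natural action of $\Ga$ on $M_\infty$.

A \emph{finite datum} $\T$ consists of a finite set $T$ of nodes and finite-dimensional subspaces $V_\nu\subseteq H_\nu$ for $\nu\in T$. We require that $o\in T$, and that $\nu\in T$ and $c\in V_\nu$ whenever $(\nu,c)\in T$. Put
\[
M_\T=\IR\times\prod_{\nu\in T}V_\nu\subseteq M_\infty ,
\]
with the Riemannian metric \eqref{metric}. If we list $T$ so that parents precede children, $M_\T$ is obtained from $\IR$ by a sequence of warped products. The finite data are directed by inclusion and have a cofinal sequence, and $M_\infty=\bigcup_\T M_\T$.

\begin{Lem}\label{gradient}
For $\nu\in T\cap I_j$ we have $P_j\le\|\nabla h_\nu\|\le2$ on $M_\T$. Moreover, $\langle\nabla h_\nu,\nabla h_\mu\rangle\ge0$ for all $\nu,\mu\in T$.
\end{Lem}

\begin{proof}
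Write $\nabla h_\nu=a_\nu\partial_t+w_\nu$ with $w_\nu\perp\partial_t$. Then $a_o=1$ and $w_o=0$. For $\nu\in I_j$, put $u=W_\nu^2\|x_\nu-c\|^2$. By \eqref{weights},
\[
\nabla h_{(\nu,c)}=\Big(1-\frac{2\theta_ju}{1+u}\Big)\nabla h_\nu+v,\qquad\|v\|=\frac{2\theta_j}{\Lambda_j}\,\frac{\sqrt u}{1+u}\le\frac1{2\Lambda_j},
\]
where $v$ is tangent to $V_\nu$. The coefficient of $\nabla h_\nu$ lies in $[\eta_j,1]$. By induction and \eqref{LambdaP}, every $\nu\in T\cap I_j$ satisfies
\[
P_j\le a_\nu\le1,\qquad\frac{\|w_\nu\|}{a_\nu}\le\sum_{i<j}\frac1{2\Lambda_iP_{i+1}}\le\sum_{i<j}\frac{\eta_{i+1}}2\le\frac12 .
\]
Both claims follow.
\end{proof}

\begin{Lem}\label{space}
Each $M_\T$ is a Hadamard manifold, and $M_\T$ is convex in $M_{\T'}$ whenever $\T\subseteq\T'$. The completion $M$ of $M_\infty$ is an admissible Hilbert-Hadamard space.
\end{Lem}

\begin{proof}
\emph{Convexity of the weights.} For $\nu\in T$, let $B_\nu$ be the warped product formed from $\IR$ and the spaces $V_\mu$ for the proper ancestors $\mu$ of $\nu$. We claim that $W_\nu$ is convex on $B_\nu$. This is clear for the root. Suppose that it holds for $\nu\in I_j$, and put $L=\Lambda_jh_\nu$, so that $B_{(\nu,c)}=B_\nu\times_LV_\nu$. By Lemma \ref{gradient} and \eqref{LambdaP},
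\[
\|\nabla L\|\ge\Lambda_jP_j\ge(\eta_j\eta_{j+1})^{-1}=2\eta_j^{-2}.
\]
So Lemma \ref{cap} applies with $\eta=\eta_j$. The function $W_{(\nu,c)}$ is a positive multiple of $e^{\kappa K}$, where $\kappa=\Lambda_{j+1}/\Lambda_j\ge8\eta_j^{-2}$. This proves the claim.

By Lemmas \ref{warp}(2) and \ref{gradient}, $W_\nu$ remains convex when further nodes are added to $B_\nu$ one at a time. So every warping function used to build $M_\T$ is convex on the manifold built before it. By Lemma \ref{warp}(1), $M_\T$ is a Hadamard manifold.

\emph{Inclusions.} Let $\T=(T,V)\subseteq\T'=(T',V')$. By Lemma \ref{warp}(1), $M_{(T,V')}$ is convex in $M_{\T'}$. Apply in each $V'_\nu$, $\nu\in T$, the orthogonal reflection with fixed space $V_\nu$. This preserves $\|x_\nu-c\|$ whenever $(\nu,c)\in T$, so it is an isometry of $M_{(T,V')}$. Its fixed set is $M_\T$, which is therefore convex.

\emph{Tangent cones.} By Lemma \ref{gradient}, all the functions $\log W_\nu$ are $2\Lambda$-Lipschitz, where $\Lambda=\max_{j<m}\Lambda_j$. Given $\kappa>1$, choose $\rho>0$ with $e^{2\Lambda\rho}\le\min(\sqrt\kappa,2)$, and put $r=\rho/4$. For $z\in M_\T$, let $d_z$ be the Euclidean metric obtained by freezing the weights at $z$. On $B(z,\rho)$, the two notions of length agree up to the factor $e^{2\Lambda\rho}$.

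Geodesics between points of $B(z,r)$ stay in $B(z,r)$, so $d_z\le\sqrt\kappa\,d$ on this ball. In particular, $B(z,r)$ lies in the $d_z$-ball of radius $2r$ about $z$. That ball lies in $B(z,\rho)$, because a straight ray from $z$ must have $d_z$-length at least $\rho/2$ before it leaves $B(z,\rho)$. Using straight segments, we get $d\le\sqrt\kappa\,d_z$ on $B(z,r)$. Since $r$ does not depend on $\T$ or $z$, Lemma \ref{completion} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one scale}]
Define $f(x)=(0,(\xi_\nu(x))_\nu)\in M_\infty$. This map is equivariant. On the set $\{t=0\}$, \eqref{weights} gives
\begin{equation}\label{upper}
h_\nu\le1+2^{-j}\le2\qquad(\nu\in I_j).
\end{equation}
At most $\sum_{j<m}N_j$ coordinates of $f(x)$ are nonzero, and each of them is a unit vector. So straight segments show that $f(X)$ is bounded.

\emph{Near pairs.} Let $d(x,y)\le R$. We estimate the length of the straight segment from $f(x)$ to $f(y)$. Nodes whose sets contain neither $x$ nor $y$ contribute nothing.

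At most $N_j$ nodes $\nu\in I_j$ have both $x,y\in Z_\nu$. By \eqref{upper}, each contributes at most $e^{4\Lambda_j}\varepsilon_j^2$ to the squared speed.

Now suppose that $Z_\nu$, with $\nu\in I_j$, contains exactly one of $x,y$. Let $(\mu,c)$ be the first vertex on the path from $o$ to $\nu$ whose set does not contain both points. Then $\mu\in I_i$ for some $i<j$, and $x,y\in Z_\mu$. One of $\xi_\mu(x),\xi_\mu(y)$ is at distance at least $1$ from $c$, and the two are at most $\frac12$ apart. So $\|x_\mu-c\|\ge\frac12$ along the whole segment. Since $2\theta_i<1$, the right-hand side of \eqref{weights} increases with $h_\mu$. Using \eqref{upper} and $\Lambda_i\ge\eta_i^{-1}$, we get
\[
h_{(\mu,c)}\le2-\frac{\theta_i}{\Lambda_i}\big(4\Lambda_i-\log4\big)-2^{-i-1}\le3\eta_i-2^{-i-1}\le-2^{-i-2}.
\]
Hence $h_\nu\le h_{(\mu,c)}\le-2^{-j-1}$ along the segment. The coordinate $x_\nu$ has speed $1$, so $\nu$ contributes at most $\exp(-2^{-j}\Lambda_j)$ to the squared speed. There are at most $2N_j$ such nodes in $I_j$.

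By \eqref{Lambda} and \eqref{eps}, the squared speed is at most $\sum_j2^{-j-1}\varepsilon^2\le\varepsilon^2$.

\emph{Far pairs.} Let $S$ bound the diameters of the members of $\Z_m$, and suppose that $d(f(x),f(y))<\frac12$. Put $\nu_0=o$ and $\nu_{j+1}=(\nu_j,\xi_{\nu_j}(x))$, so that $x\in Z_{\nu_j}$ for all $j\le m$. At the point $f(x)$ the logarithms in \eqref{weights} vanish along this chain. Hence $h_{\nu_j}(f(x))=1+2^{-j}$ for $j<m$.

Take $M_\T$ containing $f(x)$ and $f(y)$. By Lemma \ref{gradient}, $h_{\nu_j}>0$ along the geodesic between them, so $W_{\nu_j}>1$ there. It follows that
\[
\|\xi_{\nu_j}(y)-\xi_{\nu_j}(x)\|<\tfrac12\qquad(j<m).
\]
By induction on $j$, we get $y\in Z_{\nu_j}$ for all $j\le m$. Thus $d(x,y)\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main embedding}]
For $n\ge1$, let $M_n$, $f_n$ and $S_n$ be given by Proposition \ref{one scale} for $R=n$ and $\varepsilon=2^{-n}$. Fix $x_0\in X$, and let $M$ be the $\ell^2$-product of the pointed spaces $(M_n,f_n(x_0))$. It is an admissible Hilbert-Hadamard space by Lemma \ref{product}. For $x,y\in X$,
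\[
\tfrac14\,\#\{n:S_n<d(x,y)\}\ \le\ \sum_nd(f_n(x),f_n(y))^2\ \le\ 1+\sum_{n<d(x,y)}\big(\operatorname{diam}f_n(X)\big)^2 .
\]
So $f=(f_n)$ takes values in $M$ and is a coarse embedding. Taking $x=x_0$ and $y=\gamma x_0$ shows that the diagonal action of $\Ga$ preserves $M$. The map $f$ is equivariant for this action.
\end{proof}

Corollary \ref{groups} follows from Theorem \ref{main embedding} and Proposition \ref{series}. In case (2), the embedding is an orbit map, so the action is metrically proper.

\section{A tower of graphs}\label{sec:graphs}

In this section we begin Part II by constructing the graphs $Z_n$ and proving a Poincar\'e inequality for them.

Let $A=\{0,1,\dots,5\}$. A \emph{labelled graph} is a finite set $Z$ with involutions $z\mapsto z\cdot a$ for $a\in A$, where the letter $0$ acts as the identity. For each letter and each of its two-element orbits we draw an edge of length $1$. The resulting metric graph $|Z|$ has degree at most $5$. The \emph{energy} of a map $f$ from $Z$ to a metric space is
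\[
\E(f)=\IE_{z,a}\,d(f(z),f(z\cdot a))^2 ,
\]
with $z\in Z$ and $a\in A$ uniform.

Put $k=2^{15}$. By \cite{MSS18}, there is a bipartite Ramanujan multigraph $H$ on the vertex set $A^k$ that is a union of three perfect matchings $\tau_1,\tau_2,\tau_3$. Its normalized second eigenvalue is at most $2\sqrt2/3\le1-\frac1{18}$.

\begin{Cons}
Let $Z$ be a labelled graph. For $x\in Z^k$ and $b\in A^k$, write $xb=(x_i\cdot b_i)_{i=1}^k$. Define a labelled graph on the set
\[
\Phi(Z)=Z^k\times A^k\times\{0,1\}
\]
as follows:
\begin{itemize}
\item[(1)] the letter $a\in\{1,2,3\}$ sends $(x,b,0)$ to $(x,\tau_ab,0)$ and fixes $(x,b,1)$;
\item[(2)] the letter $4$ exchanges $(x,b,0)$ and $(x,b,1)$;
\item[(3)] the letter $5$ sends $(x,b,1)$ to $(xb,b,1)$ and fixes $(x,b,0)$.
\end{itemize}
Let $Z_0=(\IZ/2)^2$, where the letters $1$ and $2$ flip the two coordinates and the other letters act trivially. Put $Z_{n+1}=\Phi(Z_n)$.
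\end{Cons}

Thus each $x\in Z^k$ is replaced by a copy of $H$, and the copies at $x$ and $xb$ are joined by the path
\begin{equation}\label{path}
(x,b,0),\quad(x,b,1),\quad(xb,b,1),\quad(xb,b,0).
\end{equation}
Since $H$ is connected and $b$ may have a single nonzero letter, every $Z_n$ is connected.

For $1\le i\le k$, define $p_i:|\Phi(Z)|\to|Z|$ as follows. The copy of $H$ at $x$ is sent to $x_i$. The path \eqref{path} is sent linearly onto the edge labelled $b_i$ from $x_i$ to $x_i\cdot b_i$, or to the point $x_i$ if $x_i\cdot b_i=x_i$. Then
\begin{equation}\label{projection}
p_i\text{ is }\tfrac13\text{-Lipschitz},\qquad d\big(p_i(x,b,e),x_i\big)\le\tfrac13 .
\end{equation}

For a real random variable we write $\|\cdot\|_2$ for its $L^2$-norm. For $b\in A^k$, let $b_{\le i}$ and $b_{>i}$ be obtained by replacing the letters outside the indicated range by $0$. Let $a^{(i)}\in A^k$ have the letter $a$ in position $i$ and zeros elsewhere.

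\begin{Lem}\label{smoothing}
Let $Y$ be a Hilbert-Hadamard space and $f:\Phi(Z)\to Y$ a map. There are maps $F_1,\dots,F_k:Z^k\to Y$ such that, for independent uniform $x,b,e,a$,
\begin{itemize}
\item[(1)] $\big\|d\big(f(x,b,e),F_i(xb_{>i})\big)\big\|_2\le51\,\E(f)^{1/2}$ for every $i$;
\item[(2)] $\displaystyle\frac1k\sum_{i=1}^k\IE\,d\big(F_i(x),F_i(xa^{(i)})\big)^2\le\frac14\,\E(f)$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $\E=\E(f)$. The mean squared length under $f$ is at most $4\E$ for the edges in the copies of $H$. It is at most $6\E$, $12\E$ and $6\E$ for the three steps of \eqref{path}. Let $F(x)$ be the barycenter of $b\mapsto f(x,b,0)$. Lemma \ref{poincare} with $\lambda=\frac1{18}$ gives
\[
\|d(F(x),f(x,b,0))\|_2\le6\,\E^{1/2}.
\]
The pair $(xb,b)$ is uniformly distributed. So the triangle inequality gives
\begin{equation}\label{cloud}
\|d(F(x),f(x,b,e))\|_2\le9\,\E^{1/2},\qquad\|d(F(x),F(xb))\|_2\le(12+2\sqrt6+\sqrt{12})\,\E^{1/2}\le21\,\E^{1/2}.
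\end{equation}

Put $F_k=F$, and let $F_{i-1}(x)$ be the barycenter of $a\mapsto F_i(xa^{(i)})$. Set $U_i=F_i(xb_{\le i})$, so that $U_k=F(xb)$. Given $x,b_1,\dots,b_{i-1}$, the barycenter of $U_i$ is $U_{i-1}$. Hence \eqref{variance} gives
\[
\IE\,d(U_i,F(x))^2\ge\IE\,d(U_i,U_{i-1})^2+\IE\,d(U_{i-1},F(x))^2 .
\]
Put $\delta_i=\IE\,d(U_i,U_{i-1})^2$. Summing and using \eqref{cloud}, we obtain
\[
\|d(U_i,F(x))\|_2\le21\,\E^{1/2},\qquad\sum_{i=1}^k\delta_i\le441\,\E .
\]

In particular, $\|d(U_k,U_i)\|_2\le42\,\E^{1/2}$. The letters are involutions, so $xb_{\le i}=(xb)b_{>i}$. Replacing $(xb,b)$ by $(x,b)$, we get
\[
\|d(F(x),F_i(xb_{>i}))\|_2\le42\,\E^{1/2}.
\]
Together with \eqref{cloud}, this proves (1).

Since $xb_{\le i-1}$ is uniform and independent of $b_i$, we have $\delta_i=\IE\,d(F_i(xa^{(i)}),F_{i-1}(x))^2$. The term $a=0$ shows that $\IE\,d(F_i(x),F_{i-1}(x))^2\le6\delta_i$. Therefore
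\[
\IE\,d\big(F_i(x),F_i(xa^{(i)})\big)^2\le(1+\sqrt6)^2\delta_i\le12\,\delta_i .
\]
Since $12\cdot441/k\le\frac14$, this proves (2).
\end{proof}

\begin{Pro}\label{inequality}
For each $n$ there is a probability measure $\mu_n$ on $Z_n\times Z_n$, supported on pairs at distance at least $3^n+1$, such that every map $f$ from $Z_n$ to a Hilbert-Hadamard space satisfies
\[
\Big(\int d(f(z),f(z'))^2\,d\mu_n(z,z')\Big)^{1/2}\le204\,\E(f)^{1/2}.
\]
\end{Pro}

\begin{proof}
We construct $\mu_n$ by induction, with both marginals uniform. Let $\mu_0$ be uniform on the antipodal pairs of $Z_0$. It satisfies the inequality with the constant $2\sqrt6$.

Given $\mu_n$, choose $i\in\{1,\dots,k\}$ uniformly and choose $(x_i,x_i')$ according to $\mu_n$. Choose $x_l=x_l'$ for $l\ne i$, and also $b$ and $e$, independently and uniformly. Let $\mu_{n+1}$ be the law of
\[
(z,z')=\big((x,b,e),(x',b,e)\big).
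\]
For each fixed $i$, both $z$ and $z'$ are uniform. By \eqref{projection},
\[
d(z,z')\ge3\,d(x_i,x_i')-2\ge3^{n+1}+1 .
\]

Let $f$ be a map on $Z_{n+1}$, and let $F_i$ be given by Lemma \ref{smoothing}. The points $y=xb_{>i}$ and $y'=x'b_{>i}$ have $i$-th coordinates $x_i$ and $x_i'$. Their other coordinates are equal, uniform and independent of $(x_i,x_i')$. For each $i$ and each value of the other coordinates, apply the induction hypothesis to $F_i$ as a function of the $i$-th coordinate. Averaging and using Lemma \ref{smoothing}(2), we get
\[
\|d(F_i(y),F_i(y'))\|_2\le204\cdot\tfrac12\,\E(f)^{1/2}.
\]
By Lemma \ref{smoothing}(1), it follows that $\|d(f(z),f(z'))\|_2\le(51+102+51)\,\E(f)^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main obstruction}}\label{sec:proof2}

In this section we show that the graphs $Z_n$ contain no expanders and complete the proof.

A finite graph $X$ is a \emph{$(D,h)$-expander} if its degrees are at most $D$ and every set $B$ with $\#B\le\#X/2$ has at least $h\,\#B$ outgoing edges. A space $Z$ of bounded geometry \emph{contains a weakly embedded expander} \cite{Gr03,AT15} if, for some $D$, $h>0$ and $L$, there are $(D,h)$-expanders $X_l$ and $L$-Lipschitz maps $g_l:X_l\to Z$ with
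\[
\sup_{z\in Z}\frac{\#g_l^{-1}(z)}{\#X_l}\longrightarrow0 .
\]

\begin{Pro}\label{no expanders}
For all $D$, $h>0$ and $L$ there is $c>0$ with the following property. For every $n$, every $L$-Lipschitz map $g$ from a $(D,h)$-expander $X$ to $Z_n$ has a fiber with at least $c\,\#X$ points.
\end{Pro}

\begin{proof}
Choose $j$ so that $\sigma=3^{-j}L$ satisfies $\sigma D<h$. The graphs $Z_n$ with $n<j$ have bounded size, so we assume $n\ge j$.

For $\alpha\in\{1,\dots,k\}^j$, let $p_\alpha:|Z_n|\to|Z_{n-j}|$ be the corresponding composition of the maps $p_i$. By \eqref{projection}, $p_\alpha\circ g$ is $\sigma$-Lipschitz. Unwinding the definition of $\Phi$ through $j$ steps, a vertex $z\in Z_n$ consists of coordinates $z_\alpha\in Z_{n-j}$ together with an element of a finite set that depends only on $j$. Again by \eqref{projection},
\[
d(p_\alpha(z),z_\alpha)\le\sum_{i\ge1}3^{-i}=\tfrac12 .
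\]

Fix $\alpha$. Cut every edge of $|Z_{n-j}|$ at a uniformly random point. This divides the graph into stars, each containing one vertex, and pulls back under $p_\alpha\circ g$ to a partition of $X$. An edge of $X$ is cut with probability at most $\sigma$. So some choice cuts at most $\sigma D\,\#X/2<h\,\#X/2$ edges. If every class had at most $\#X/2$ points, then at least $h\,\#X/2$ edges would be cut. Hence there is a vertex $v_\alpha\in Z_{n-j}$ such that $p_\alpha\circ g$ sends a set $B_\alpha$ with $\#B_\alpha>\#X/2$ into the ball of radius $1$ about $v_\alpha$.

By expansion, the complement of the $r$-neighborhood of $B_\alpha$ has at most $(1+h/D)^{-r}\,\#X$ points. Choose $r$ with $(1+h/D)^{-r}\le\frac12k^{-j}$. Then at least half of the points $x\in X$ lie in all $k^j$ of these neighborhoods. For such $x$,
\[
d\big(g(x)_\alpha,v_\alpha\big)\le\tfrac32+r\sigma\qquad\text{for every }\alpha .
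\]
Since $Z_{n-j}$ has degree at most $5$, the number of vertices of $Z_n$ that satisfy these conditions is bounded in terms of $j$, $r$ and $\sigma$. These three numbers depend only on $D$, $h$ and $L$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main obstruction}]
Let $Z$ be a coarse disjoint union of the $Z_n$. An $L$-Lipschitz map from a connected graph to $Z$ has its image either in a single $Z_n$ or in a finite set that depends only on $L$. So Proposition \ref{no expanders} shows that $Z$ contains no weakly embedded expander.

Suppose that $f$ is a coarse embedding of $Z$ into a Hilbert-Hadamard space. There is $C$ such that $f$ sends adjacent vertices to points at distance at most $C$. Hence $\E(f|_{Z_n})\le C^2$ for all $n$. By Proposition \ref{inequality}, each $Z_n$ contains two vertices at distance more than $3^n$ whose images are at distance at most $204\,C$. This contradicts the assumption that $f$ is a coarse embedding.
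\end{proof}

\begin{thebibliography}{GWWY}

\bibitem[AT15]{AT15} G.~Arzhantseva and R.~Tessera, Relative expanders, \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem[AT19]{AT19} G.~Arzhantseva and R.~Tessera, Admitting a coarse embedding is not preserved under group extensions, \emph{Int. Math. Res. Not.} (2019).

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BO69]{BO69} R.~Bishop and B.~O'Neill, Manifolds of negative curvature, \emph{Trans. Amer. Math. Soc.} 145 (1969).

\bibitem[De22]{De22} J.~Deng, The Novikov conjecture and extensions of coarsely embeddable groups, \emph{J. Noncommut. Geom.} 16 (2022).

\bibitem[EMN19]{EMN19} A.~Eskenazis, M.~Mendel and A.~Naor, Nonpositive curvature is not coarsely universal, \emph{Invent. Math.} 217 (2019).

\bibitem[Gr03]{Gr03} M.~Gromov, Random walk in random groups, \emph{Geom. Funct. Anal.} 13 (2003).

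\bibitem[GTY12]{GTY12} E.~Guentner, R.~Tessera and G.~Yu, A notion of geometric complexity and its application to topological rigidity, \emph{Invent. Math.} 189 (2012).

\bibitem[GWWY]{GWWY} L.~Guo, Q.~Wang, J.~Wu and G.~Yu, Hilbert-Hadamard spaces and the equivariant coarse Novikov conjecture, arXiv preprint, November 2024.

\bibitem[GWXY]{GWXY} S.~Gong, J.~Wu, Z.~Xie and G.~Yu, The Novikov conjecture, the group of diffeomorphisms and continuous fields of Hilbert-Hadamard spaces, arXiv preprint, 2023.

\bibitem[GWY21]{GWY21} S.~Gong, J.~Wu and G.~Yu, The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert-Hadamard spaces, \emph{Geom. Funct. Anal.} 31 (2021).

\bibitem[IN05]{IN05} H.~Izeki and S.~Nayatani, Combinatorial harmonic maps and discrete-group actions on Hadamard spaces, \emph{Geom. Dedicata} 114 (2005).

\bibitem[MN15]{MN15} M.~Mendel and A.~Naor, Expanders with respect to Hadamard spaces and random graphs, \emph{Duke Math. J.} 164 (2015).

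\bibitem[MSS18]{MSS18} A.~Marcus, D.~Spielman and N.~Srivastava, Interlacing families IV: bipartite Ramanujan graphs of all sizes, \emph{SIAM J. Comput.} 47 (2018).

\bibitem[OA26a]{OA1} OpenAI, A counterexample to the coarse Novikov conjecture, preprint, 2026.

\bibitem[OA26b]{OA2} OpenAI, A torsion-free counterexample to reduced Baum-Connes injectivity, preprint, 2026.

\bibitem[RVW02]{RVW02} O.~Reingold, S.~Vadhan and A.~Wigderson, Entropy waves, the zig-zag graph product, and new constant-degree expanders, \emph{Ann. of Math.} 155 (2002).

\bibitem[St03]{St03} K.-T.~Sturm, Probability measures on metric spaces of nonpositive curvature, \emph{Contemp. Math.} 338 (2003).

\bibitem[STY02]{STY02} G.~Skandalis, J.-L.~Tu and G.~Yu, The coarse Baum-Connes conjecture and groupoids, \emph{Topology} 41 (2002).

\bibitem[Wa00]{Wa00} M.-T.~Wang, Generalized harmonic maps and representations of discrete groups, \emph{Comm. Anal. Geom.} 8 (2000).

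\bibitem[WZ]{WZ} Q.~Wang and Y.~Zhang, The coarse Novikov conjecture for extensions of coarsely embeddable groups, arXiv preprint, 2021.

\bibitem[Yu00]{Yu00} G.~Yu, The coarse Baum-Connes conjecture for spaces which admit a uniform embedding into Hilbert space, \emph{Invent. Math.} 139 (2000).

\end{thebibliography}

\end{document}
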